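\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bPi}{\overline{\Pi}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The stuffle relation along arbitrary paths]{The stuffle relation along arbitrary paths and algebraic differential formulas of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

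\begin{abstract}
We prove a stuffle relation for iterated integrals along an arbitrary path on a punctured projective line. It is a finite formula with integer coefficients, read off from the intersections of a loop with a segment. As a consequence, the algebraic differential formulas of Hirose and Sato for the shuffle product, the stuffle product and the duality map extend from the first order to the whole Goncharov coaction. We also compute the formula for roots of unity of every level, and determine the paths along which the classical stuffle relation survives when one factor has only the letters $0$ and $1$.
\end{abstract}
\maketitle

\section{Introduction}

A multiple zeta value
\[
\zeta(k_1,\dots,k_d)=\sum_{0<m_1<\cdots<m_d}m_1^{-k_1}\cdots m_d^{-k_d}\qquad(k_i\geq1,\ k_d>1)
\]
is both a nested series and an iterated integral on $\mathbb{P}^1\setminus\{0,1,\infty\}$. Each description gives a rule for multiplying two such numbers, and both rules persist when further punctures are added. For a finite set $S\subset\CC$ containing $0$ and $1$, put $X_S=\CC\setminus S$ and $\cA_S=\ZZ\langle e_a\mid a\in S\rangle$. Let $\cA_S^0$ be the span of the admissible words, namely those which neither begin with $e_0$ nor end with $e_1$. A path $\gamma$ from $0$ to $1$ in $X_S$ defines a linear form on $\cA_S^0$ by
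\[
L_\gamma(e_{a_1}\cdots e_{a_n})=\int_{0<\tau_1<\cdots<\tau_n<1}\prod_{j=1}^n\frac{d\gamma(\tau_j)}{\gamma(\tau_j)-a_j}.
\]
For the straight path we write $L$, and we have the shuffle, stuffle and duality relations
\begin{equation}\label{eq:three}
L(u\shuffle v)=L(u)L(v),\qquad L(u*v)=L(u)L(v),\qquad L(\tau_z(u))=L(u).
\end{equation}
Here $\tau_z$ is the anti-automorphism of $\cA_{\{0,1,z\}}$ sending $e_0,e_1,e_z$ to $e_z-e_1,e_z-e_0,e_z$. The definition of $*$ is recalled in Section \ref{sec:settings}.

On $\cA^0_{\{0,1,z\}}$, differentiation in $z$ is described by two operators $\partial_{z,0},\partial_{z,1}$ which delete one letter: $\frac{d}{dz}L_\gamma(w)=\sum_{c\in\{0,1\}}(z-c)^{-1}L_\gamma(\partial_{z,c}w)$. The main theorem of Hirose and Sato \cite{HS} says that the derivatives of (\ref{eq:three}) already hold for words:
\begin{equation}\label{eq:HS}
\begin{gathered}
\partial_{z,c}(u\shuffle v)=(\partial_{z,c}u)\shuffle v+u\shuffle(\partial_{z,c}v),\\
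\partial_{z,c}(u*v)=u*(\partial_{z,c}v),\qquad\partial_{z,c}\tau_z(u)=\tau_z(\partial_{z,c}u)
\end{gathered}
\end{equation}
for $u,v\in\cA^0_{\{0,1,z\}}$, where $u\in\cA^0_{\{0,1\}}$ in the second formula.

This theorem leaves two questions. First, (\ref{eq:HS}) does not involve the path. The shuffle and duality relations have evident versions for every path, whereas the stuffle relation comes from series and fails for general $\gamma$. Hirose and Sato proposed their formula as a starting point for finding what should replace it \cite[Section 1]{HS}. Second, $\partial_{z,0}$ and $\partial_{z,1}$ make up only the weight one component of Goncharov's coaction $\delta:\cA_S\to\cH\otimes\cA_S$, where $\cH$ is the Hopf algebra of mixed Hodge--Tate structures. The component of weight $r$ deletes $r$ letters, and one may ask for (\ref{eq:HS}) in every order $r$. We answer both questions.

\begin{thm*}
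Let $A,B\subset\CC$ be finite sets containing $0$ and $1$, and put $AB=\{ab\mid a\in A,\ b\in B\}$.
\begin{enumerate}
\item For every path $\gamma$ from $0$ to $1$ in $X_{AB}$, there are finitely many signs $\epsilon_p$, paths $\alpha_p$ in $X_A$ and paths $\beta_p$ in $X_B$, given explicitly by Definition \ref{def:Delta}, such that
\[
L_\gamma(u*v)=\sum_p\epsilon_p\,L_{\alpha_p}(u)\,L_{\beta_p}(v)\qquad(u\in\cA^0_A,\ v\in\cA^0_B).
\]
\item For $u\in\cA_A^0$, $v\in\cA_B^0$ and $w\in\cA^0_{\{0,1,z\}}$,
\[
\delta(u\shuffle v)=\delta(u)\shuffle\delta(v),\qquad\delta(u*v)=\delta(u)*\delta(v),\qquad\delta(\tau_z(w))=(\mathrm{id}\otimes\tau_z)\delta(w).
\]
\item The relation $L_\gamma(u*v)=L_\gamma(u)L_\gamma(v)$ holds for all $u\in\cA^0_{\{0,1\}}$ and $v\in\cA_B^0$ if and only if $\gamma$ is homotopic to a path none of whose loops winds around $0$.
\end{enumerate}
\end{thm*}

The weight one component of (2) gives (\ref{eq:HS}), and we deduce (2) from (1). The formula in (1) is unique in a natural sense, and we prove it for all words, admissible or not (Theorem \ref{thm:path}). The regularized counterpart of (3) singles out the paths without self-intersection (Theorem \ref{thm:classification}).

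We now compare these results with earlier work. The idea of explaining the stuffle product by multiplicative convolution is due to Deligne and Terasoma \cite{DT}; see Markarian \cite{Mar} for a recent treatment. For $A=B=\{0,1\}$, a formula of type (1) is provided by the Betti harmonic coproduct of Enriquez and Furusho \cite{EF}, which is defined on generators of an algebra. When the nonzero letters are the $N$-th roots of unity, Yaddaden \cite{Yad} constructed such a coproduct after completion, without a formula, and Enriquez and Yaddaden \cite[Problem 1.7]{EY} asked for a proof that it is given by the formula of level one. Theorem \ref{thm:roots} shows that this is so for the coproduct defined by the complex iterated integrals. For other letters, even for $\{0,1,z\}$, we know of no earlier formula of type (1). The nearest result is the pentagon equation for self-intersecting paths of Alekseev, Naef and Ren \cite{ANR}. In (2), the essential assertion is the one on the stuffle product; for roots of unity it also follows from the theory of Racinet \cite{Rac}. Our proof of (1) uses Hadamard's integral and the classical method of continuing it by moving the contour, for which see \cite{LSS,PM}.

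Section \ref{sec:settings} fixes notation and contains a lemma on linear independence. In Section \ref{sec:path} we prove the stuffle relation along an arbitrary path (Theorem \ref{thm:path}), and in Section \ref{sec:orders} we derive the differential formulas of all orders (Theorem \ref{thm:orders}). Section \ref{sec:roots} treats roots of unity (Theorem \ref{thm:roots}). In Section \ref{sec:application} we return to the situation of (\ref{eq:HS}) and prove (3) (Theorem \ref{thm:classification}).

\section{Basic settings}\label{sec:settings}

The letters $S,A,B$ always denote finite subsets of $\CC$ containing $0$ and $1$. Linear maps are extended to complex coefficients when necessary. Let $\cA_S^1$ be the span of the words which do not begin with $e_0$. Define $\rho:\cA_S\to\cA_S$ by $\rho(1)=0$, $\rho(we_1)=w$ and $\rho(we_a)=0$ for $a\neq1$. Thus $\cA_S^0=\cA_S^1\cap\ker\rho$.

The stuffle product $*:\cA_A\times\cA_B\to\cA_{AB}$ of \cite{HS} is given by $w*1=1*w=w$ and
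\[
e_au*e_bv=e_{ab}\bigl(u*e_bv+e_au*v-e_0(u*v)\bigr).
\]
We use two facts from \cite[Proposition 5]{HS} and its proof. First, $e_0u*v=u*e_0v=e_0(u*v)$. Second, attach to $(-1)^de_{a_1}e_0^{k_1-1}\cdots e_{a_d}e_0^{k_d-1}$, where $a_i\ne0$, the index with entries $(k_i,a_{i+1}/a_i)$, where $a_{d+1}=1$. Then $*$ is the usual quasi-shuffle product of indices, in which $(k,x)$ and $(l,y)$ merge into $(k+l,xy)$. The map $-\rho$ deletes a last entry $(1,1)$, and a merged entry is never $(1,1)$. Since $\rho$ also commutes with left multiplication by $e_0$, we have for all $u,v$
\begin{equation}\label{eq:rho}
\rho(u*v)=\rho(u)*v+u*\rho(v).
\end{equation}

By a \emph{path} in $X_S$ we mean a piecewise smooth map $\gamma:(0,1)\to X_S$ such that, after reparametrization, $\gamma(\tau)=\tau$ near both ends. Let $\Pi_S$ be the set of homotopy classes of paths. We compose from left to right. We write $\ell\gamma$ for $\gamma$ preceded by a small positive turn around $0$, and $\gamma T$ for $\gamma$ followed by a small positive turn around $1$. Put $\bPi_S=\langle\ell\rangle\backslash\Pi_S$, and call two paths \emph{equivalent} if they have the same image in $\langle\ell\rangle\backslash\Pi_S/\langle T\rangle$. On $\cA_S^0$, the form $L_\gamma$ depends only on the equivalence class of $\gamma$.

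The shuffle algebra $\cA_S\otimes\QQ$ is a polynomial ring in $e_0,e_1$ over $\cA_S^0\otimes\QQ$. As usual, we extend $L_\gamma$ to a shuffle homomorphism on $\cA_S$ by taking $L_\gamma(e_0)$ and $L_\gamma(e_1)$ to be $i$ times the variations of $\arg t$ and $\arg(1-t)$ along $\gamma$. On $\cA_S^1$ it depends only on the class of $\gamma$ in $\bPi_S$.

\begin{lem}\label{lem:indep}
The restrictions of the forms $L_\gamma$ to $\cA_S^0$, for pairwise inequivalent paths $\gamma$, are linearly independent over $\CC$. So are their restrictions to $\cA_S^1$, for $\gamma\in\bPi_S$.
\end{lem}
\begin{proof}
These restrictions are characters of shuffle algebras, so by Dedekind's lemma we need only show that they are distinct. Suppose that $L_\gamma=L_{\gamma'}$ on $\cA_S^0$. Replacing $\gamma'$ by some $\ell^m\gamma'T^n$, we may assume that the two forms agree on $e_0$ and $e_1$, and hence everywhere. Iterated integrals separate homotopy classes, by Chen's theorem \cite{Chen} and the injectivity of the map from a free group to its unipotent completion. Thus $\gamma=\gamma'$. If the forms agree on $\cA_S^1$, we can take $n=0$.
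\end{proof}

For words beginning with $e_0$, the stuffle product calls for a different regularization at $0$. Fix a real number $\kappa\geq0$, with the convention that \emph{only words in $\cA_S^1$ are allowed if $\kappa=0$}. For small $t>0$ put
\[
f_1(t)=t^\kappa,\qquad f_{we_a}(t)=\int_0^tf_w(x)\frac{dx}{x-a}.
\]
These functions continue analytically along every path in $X_S$. Near $a\in S\setminus\{0\}$, each branch is a polynomial in $\log(1-t/a)$ with holomorphic coefficients. For the branch at the end of $\gamma$, evaluate these coefficients at $t=1$, and let $L_{\gamma,\kappa}(w)$ be the constant term of the resulting polynomial. The equation $(t-a)f'_{we_a}=f_w$ gives, for $w$ of degree $n$,
\begin{equation}\label{eq:asymp}
f_w(t)=L_{\gamma,\kappa}\bigl((1-t)^\rho w\bigr)+O\bigl(|1-t|\,|\log(1-t)|^n\bigr)\qquad(t\to1).
\end{equation}
We have $L_{\gamma,0}=L_\gamma$ on $\cA_S^1$ and $L_{\ell\gamma,\kappa}=e^{2\pi i\kappa}L_{\gamma,\kappa}$. Finally, following \cite{IKZ,Rac}, we put
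\[
\cG(X)=\exp\Bigl(\sum_{n\geq2}\frac{\zeta(n)}{n}X^n\Bigr),\qquad L^*_{\gamma,\kappa}=L_{\gamma,\kappa}\circ\cG(\rho)^{-1},\qquad L^*_\gamma=L^*_{\gamma,0}.
\]
The series $\cG(X)$ differs from $\Gamma(1-X)$ by the exponential of a multiple of $X$. On admissible words, $L^*_\gamma=L_\gamma$.

\section{The stuffle relation along an arbitrary path}\label{sec:path}

In this section we attach to each path a signed sum of pairs of paths, and show that this operation is dual to the stuffle product.

\subsection{Definition of the coproduct of a path}\label{sub:def}

For $t\in X_{AB}$, put
\[
\Sigma_t=\{x\in X_A\mid t/x\in X_B\}.
\]
This is the plane with the fixed punctures $a\in A$ and the moving punctures $t/b$, $b\in B\setminus\{0\}$. No two punctures collide as long as $t\in X_{AB}$.

Fix a sufficiently small $\eta>0$. In particular, the discs $D_b=\{x\mid|bx-1|\leq\eta\}$, $b\in B\setminus\{0\}$, are to be disjoint, with $D_b\cap A\subset\{1/b\}$. Given a path $\gamma$ in $X_{AB}$, choose $\tau_0>0$ and $t_1\in(1-\eta/2,1)$ such that $\gamma(\tau)=\tau$ outside $(\tau_0,t_1)$, and $\sqrt{\tau_0}<|a|$ for all nonzero $a\in A\cup B$. By isotopy extension, there is a continuous family of loops
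\begin{equation}\label{eq:family}
x(\tau,\theta)\in\Sigma_{\gamma(\tau)}\quad(0<\tau\leq t_1,\ \theta\in\RR/2\pi\ZZ),\qquad x(\tau,\theta)=\sqrt\tau\,e^{i\theta}\ \text{ for }\tau\leq\tau_0.
\end{equation}
Take any such family whose last loop $C=x(t_1,\cdot)$ is piecewise smooth and transversal to the segment $J=(t_1,1)\subset\Sigma_{t_1}$. With $y(\tau,\theta)=\gamma(\tau)/x(\tau,\theta)$, we get a map $(x,y)$ from a cylinder to $X_A\times X_B$.

\begin{defn}\label{def:Delta}
For each crossing $p$ of $C$ with $J$, put $\epsilon_p=1$ if $C$ goes upward at $p$, and $\epsilon_p=-1$ otherwise. Choose a curve on the cylinder which starts along $\theta=0$ at $\tau=0$ and ends at $p$. Its images under $x$ and $y$ both end on $J$. Prolong them along $J$ to the point $1$, and call the resulting paths $\alpha_p$ and $\beta_p$. We set
\[
\Delta_{A,B}(\gamma)=\sum_p\epsilon_p\,\alpha_p\otimes\beta_p\in\ZZ[\bPi_A]\otimes\ZZ[\bPi_B].
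\]
\end{defn}

Another curve on the cylinder gives a pair $(\ell^n\alpha_p,\ell^{-n}\beta_p)$. This does not change $L^*_{\alpha_p,\kappa}(u)L^*_{\beta_p,\kappa}(v)$.

Consider the covering of $X_A\times X_B$ which corresponds to the cyclic subgroup generated by $(\ell,\ell^{-1})$, and pull it back to $\Sigma_{t_1}$ by $x\mapsto(x,t_1/x)$. The cylinder determines a closed lift $\widetilde C$ of $C$. The lifts of $J$ are properly embedded arcs, indexed by the pairs $(\alpha,\beta)\in\Pi_A\times\Pi_B$ modulo $(\ell,\ell^{-1})$. The total coefficient of a pair in $\sum_p\epsilon_p(\alpha_p,\beta_p)$ is the intersection number of $\widetilde C$ with the corresponding arc. Hence \emph{this sum depends only on the homology class of $\widetilde C$}.

\subsection{Integral description of the stuffle product}

Put
\[
\omega_t(x)=\frac{dx}{x-t}-\frac{dx}{x-1}=\frac{(1-t)\,dx}{(1-x)(x-t)}.
\]

\begin{lem}\label{lem:hadamard}
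Let $u\in\cA_A$, $v\in\cA_B$ and $t=\gamma(\tau)$. For any family (\ref{eq:family}),
\[
f_{u*v}(t)=\frac{1}{2\pi i}\int_{x(\tau,\cdot)}f_u(x)f_v(t/x)\,\omega_t(x),
\]
where the left-hand side is continued along $\gamma$ and the integrand along the cylinder.
\end{lem}
\begin{proof}
Write $f_w(t)/(1-t)=\sum_{M\geq0}H_M(w)t^{M+\kappa}$. For $w=e_0^je_{a_1}e_0^{k_1-1}\cdots e_{a_d}e_0^{k_d-1}$ with $a_i\neq0$, termwise integration gives
\[
H_M(w)=\frac{(-1)^d}{\kappa^j}\sum_{0<m_1<\cdots<m_d\leq M}\ \prod_{i=1}^d\frac{(a_{i+1}/a_i)^{m_i}}{(m_i+\kappa)^{k_i}}\qquad(a_{d+1}=1).
\]
By the description of $*$ in Section \ref{sec:settings},
\begin{equation}\label{eq:truncated}
H_M(u*v)=H_M(u)H_M(v).
\end{equation}
For $t\leq\tau_0$ and $|x|=\sqrt t$, the integrand equals
\[
(1-t)\sum_{M,M'\geq0}H_M(u)H_{M'}(v)\,t^{M'+\kappa}x^{M-M'}\frac{dx}{x}.
\]
It is therefore single-valued on the cylinder, and the lemma holds for $\tau\leq\tau_0$. For each fixed $\tau$, the integral over $x(\tau,\cdot)$ is a holomorphic function of $t$ near $\gamma(\tau)$. By Cauchy's theorem, this function is unchanged when the loop is replaced by a nearby loop of the family. So the right-hand side is an analytic continuation along $\gamma$, and the lemma follows.
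\end{proof}

\subsection{The stuffle relation}

\begin{thm}\label{thm:path}
For every path $\gamma$ in $X_{AB}$, every $\kappa>0$ and all $u\in\cA_A$, $v\in\cA_B$,
\begin{equation}\label{eq:main}
L^*_{\gamma,\kappa}(u*v)=\sum_p\epsilon_p\,L^*_{\alpha_p,\kappa}(u)\,L^*_{\beta_p,\kappa}(v).
\end{equation}
The same holds for $\kappa=0$ and $u\in\cA_A^1$, $v\in\cA_B^1$, and $\Delta_{A,B}(\gamma)$ is the only element of $\CC[\bPi_A]\otimes\CC[\bPi_B]$ with this property. In particular, for admissible $u$ and $v$,
\[
L_\gamma(u*v)=\sum_p\epsilon_p\,L_{\alpha_p}(u)L_{\beta_p}(v).
\]
\end{thm}
\begin{proof}
We let $t$ tend to $1$ in Lemma \ref{lem:hadamard}. For $t_1\leq t<1$, consider the chord
\[
K_b(t)=\Bigl\{x\in D_b\Bigm|\operatorname{Re}(bx)=\frac{1+t}{2}\Bigr\},
\]
which separates $t/b$ from $1/b$. The set $D_b\setminus\{t_1/b,1/b\}$ retracts by deformation onto $\partial D_b\cup K_b(t_1)$. A homotopy of $C$ in $\Sigma_{t_1}$ does not change the right-hand side of (\ref{eq:main}). We may therefore assume that $C$ consists of finitely many arcs outside the open discs and finitely many complete passages along the chords $K_b(t_1)$. The crossings $p$ then correspond to the passages along $K_1(t_1)$.

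For $t_1\leq t<1$, let $C_t\subset\Sigma_t$ be obtained from $C$ by sliding each chord $K_b(t_1)$ to $K_b(t)$, the ends moving along $\partial D_b$. This prolongs the family (\ref{eq:family}), so $f_{u*v}(t)$ is given by the integral over $C_t$. Let $n$ be the sum of the degrees of $u$ and $v$.

Outside $D_1$ and on its boundary, $\omega_t=O(1-t)\,dx$. The arcs outside the open discs have bounded length. On them $f_u(x)f_v(t/x)$ is bounded, since $(x,t/x)$ stays in $X_A\times X_B$ up to and including $t=1$. On $K_b(t)$ we have $|1-bx|=|bx-t|\geq(1-t)/2$, so $f_u(x)f_v(t/x)=O(|\log(1-t)|^n)$ there. Thus all parts of $C_t$ other than the passages along $K_1(t)$ contribute $o(1)$.

Consider the passage $p$ along $K_1(t)$, and put $r=|1-x|=|x-t|$. At the midpoint of the chord, $x$ and $t/x$ lie on $J$, and the branches of $f_u$ and $f_v$ are those at the ends of $\alpha_p$ and $\beta_p$. With principal logarithms, $\log(1-t/x)=\log(x-t)+O(r)$. Write $\rho_1=\rho\otimes1$, $\rho_2=1\otimes\rho$ and $L_p=L_{\alpha_p,\kappa}\otimes L_{\beta_p,\kappa}$. By (\ref{eq:asymp}), uniformly in $t$,
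\[
f_u(x)f_v(t/x)=L_p\bigl((1-x)^{\rho_1}(x-t)^{\rho_2}(u\otimes v)\bigr)+O(r^{1/2}).
\]
Since $|\omega_t|=(1-t)r^{-2}|dx|$, the error term contributes $O((1-t)^{1/2})$. In the main term we may replace the chord by the whole vertical line, at a cost of $O(1-t)$. Substitute $x=t+(1-t)s$ and use Cauchy's beta integral
\[
\frac{1}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}(1-s)^{X-1}s^{Y-1}\,ds=\frac{\Gamma(1-X-Y)}{\Gamma(1-X)\Gamma(1-Y)}=\frac{\cG(X+Y)}{\cG(X)\cG(Y)},
\]
valid for $X,Y$ near $0$. Applying (\ref{eq:asymp}) also to $f_{u*v}$, we obtain
\[
L_{\gamma,\kappa}\bigl((1-t)^\rho(u*v)\bigr)=\sum_p\epsilon_p\,L_p\Bigl((1-t)^{\rho_1+\rho_2}\frac{\cG(\rho_1+\rho_2)}{\cG(\rho_1)\cG(\rho_2)}(u\otimes v)\Bigr)+o(1).
\]
Two polynomials in $\log(1-t)$ which differ by $o(1)$ are equal. Their constant terms give
\[
L_{\gamma,\kappa}(u*v)=\sum_p\epsilon_p\,(L^*_{\alpha_p,\kappa}\otimes L^*_{\beta_p,\kappa})\bigl(\cG(\rho_1+\rho_2)(u\otimes v)\bigr).
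\]
Now replace $u\otimes v$ by $\cG(\rho_1+\rho_2)^{-1}(u\otimes v)$. By (\ref{eq:rho}), the stuffle product of this tensor is $\cG(\rho)^{-1}(u*v)$, and (\ref{eq:main}) follows. Uniqueness is a consequence of Lemma \ref{lem:indep}, because $\cG(\rho)$ is invertible on $\cA_S^1\otimes\CC$.
\end{proof}

\begin{rem}
By uniqueness, $\Delta_{A,B}$ is a well-defined map $\ZZ[\bPi_{AB}]\to\ZZ[\bPi_A]\otimes\ZZ[\bPi_B]$, and these maps are coassociative and cocommutative. Likewise, the formula for admissible words is unique up to replacing paths by equivalent ones and collecting terms.
\end{rem}

\section{Differential formulas of all orders}\label{sec:orders}

In this section we use the rationality of the coefficients in Theorem \ref{thm:path} to extend (\ref{eq:HS}). We need the following known facts; see \cite{DG} and \cite[Theorems 1.2 and 3.3]{Gon}.

The tensor category of mixed Hodge--Tate structures over $\QQ$ is equivalent to that of finite-dimensional graded comodules over a graded commutative Hopf algebra $\cH$, with $\cH_1=\CC^\times\otimes\QQ$. The equivalence sends $V$ to $\bigoplus_n\operatorname{Hom}(\QQ(-n),\operatorname{gr}^W_{2n}V)$. We also allow inductive limits. The space $V_S=\cA_S\otimes\CC$ is such a structure. Its subspaces $W_{2n}$ and $F^n$ are spanned by the words of degree $\leq n$ and $\geq n$ respectively, and
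\begin{equation}\label{eq:rational}
w\in V_S\text{ is rational}\iff L_\gamma(w)\in\QQ\text{ for all }\gamma\in\Pi_S.
\end{equation}
The corresponding comodule is $\cA_S\otimes\QQ$, with Goncharov's coaction
\[
\delta(e_{a_1}\cdots e_{a_n})=\sum_{0=i_0<i_1<\cdots<i_{k+1}=n+1}\ \prod_{j=0}^kI^{\cH}(a_{i_j};a_{i_j+1},\dots,a_{i_{j+1}-1};a_{i_{j+1}})\otimes e_{a_{i_1}}\cdots e_{a_{i_k}}.
\]
Here $(a_0,a_{n+1})=(0,1)$, and $I^\cH$ is the Hodge iterated integral with tangent vectors $\pm1$. In weight one, $I^\cH(a;b;c)$ is the class of $(c-b)/(b-a)$, a vanishing numerator or denominator being replaced by $1$.

For $n\geq2$, let $\zeta^\cH(n)\in\cH_n$ be the class of the extension of $\QQ(-n)$ by $\QQ(0)$ with period $\zeta(n)$, normalized as in the proof below. We extend $\shuffle$, $*$ and $\rho$ by $\cH$-linearity and put
\[
\delta^*=\exp\Bigl(-\sum_{n\geq2}\frac{\zeta^\cH(n)}{n}\rho^n\Bigr)\circ\delta.
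\]

\begin{thm}\label{thm:orders}
The following formulas hold.
\begin{enumerate}
\item $\delta(u\shuffle v)=\delta(u)\shuffle\delta(v)$ for $u,v\in\cA_S$.
\item $\delta^*(u*v)=\delta^*(u)*\delta^*(v)$ for $u\in\cA_A^1$ and $v\in\cA_B^1$. In particular, $\delta(u*v)=\delta(u)*\delta(v)$ for admissible $u$ and $v$.
\item $\delta(\tau_z(u))=(\mathrm{id}\otimes\tau_z)\delta(u)$ for $z\in\CC\setminus\{0,1\}$ and $u\in\cA^0_{\{0,1,z\}}$.
\end{enumerate}
\end{thm}
\begin{proof}
The filtrations of all structures in this proof are defined by a degree. Hence a linear map which preserves both the degree and rationality is a morphism, and commutes with the coactions.

Since $L_{\gamma T}=L_\gamma\circ e^{2\pi i\rho}$, the operator $e^{2\pi i\rho}$ and its logarithm $2\pi i\rho$ preserve rationality. So $\rho$ is a morphism $V_S\to V_S(-1)$ and commutes with $\delta$. The same applies to the deletion of an initial $e_0$. Taking kernels, we see that $\cA_S^1\otimes\CC$ and $\cA_S^0\otimes\CC$ are substructures, and that $\delta^*=\delta$ on $\cA_S^0$.

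By (\ref{eq:rational}), (1) follows from $L_\gamma(u\shuffle v)=L_\gamma(u)L_\gamma(v)$. Similarly, (3) follows from the change of variables $L_\gamma(\tau_z(u))=L_{\gamma'}(u)$. Here $\gamma'$ is the reversed image of $\gamma$ under the involution $t\mapsto z(t-1)/(t-z)$; its directions at the ends are irrelevant because $u$ is admissible.

For (2), let $V'_S$ be $\cA_S^1\otimes\CC$ with the same filtrations, and with the rational structure transformed by $\cG(\rho)$. Thus $w\in V'_S$ is rational if and only if $L^*_\gamma(w)\in\QQ$ for all $\gamma$. As $\cG(\rho)$ preserves $W$ and acts trivially on $\operatorname{gr}^W$, this is again a mixed Hodge--Tate structure. By Theorem \ref{thm:path},
\[
*:V'_A\otimes V'_B\longrightarrow V'_{AB}
\]
preserves rationality, so it is a morphism.

It remains to show that the coaction of $V'_S$ is $\delta^*$. Let $E=\CC[s_2,s_3,\dots]$, with $\deg s_n=n$, and with the rational structure generated as a $\QQ$-algebra by the elements $(s_n-\zeta(n))/(2\pi i)^n$. This is an algebra in mixed Hodge--Tate structures. Its coaction is $s_n\mapsto1\otimes s_n+\zeta^\cH(n)\otimes1$, which is our normalization of $\zeta^\cH(n)$. The map
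\[
j=\exp\Bigl(-\sum_{n\geq2}\frac{s_n}{n}\rho^n\Bigr):V'_S\longrightarrow E\otimes V_S
\]
preserves the degree. It preserves rationality because
\[
j\circ\cG(\rho)=\exp\Bigl(-\sum_{n\geq2}\frac1n\cdot\frac{s_n-\zeta(n)}{(2\pi i)^n}(2\pi i\rho)^n\Bigr).
\]
Hence $j$ commutes with the coactions. Setting all $s_n=0$ in this identity shows that the coaction of $V'_S$ is $\delta^*$.
\end{proof}

To put the theorem in the shape of (\ref{eq:HS}), let $r\geq1$ and let $\lambda:\cH_r\to\QQ$ be a linear form vanishing on products. Then $\partial_\lambda=(\lambda\otimes\mathrm{id})\circ\delta$ is the operator
\[
\partial_\lambda(e_{a_1}\cdots e_{a_n})=\sum_{i=0}^{n-r}\lambda\bigl(I^\cH(a_i;a_{i+1},\dots,a_{i+r};a_{i+r+1})\bigr)\,e_{a_1}\cdots e_{a_i}e_{a_{i+r+1}}\cdots e_{a_n}.
\]
By Theorem \ref{thm:orders}, on admissible words $\partial_\lambda$ is a derivation for both $\shuffle$ and $*$, and commutes with $\tau_z$. Take $r=1$, a transcendental $z$, and $\lambda$ with $\lambda(z-c)=1$ and $\lambda(z-1+c)=0$. Then $\partial_\lambda=\partial_{z,c}$, which vanishes on $\cA_{\{0,1\}}$, and we recover (\ref{eq:HS}).

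\begin{rem}
The first-order formulas are proved in \cite{HS} over any field. Theorem \ref{thm:orders} concerns complex letters, and says nothing in positive characteristic.
\end{rem}

\section{Roots of unity}\label{sec:roots}

In this section we compute $\Delta_N=\Delta_{S_N,S_N}$, where $S_N$ consists of $0$ and the $N$-th roots of unity. Each element of $\bPi_{S_N}$ has a unique representative in $\Pi_{S_N}$ with $L_\gamma(e_0)=0$. The covering $t\mapsto t^N$ is a bijection between these representatives for $S_N$ and for $S_1$. We use it to identify all the modules $\ZZ[\bPi_{S_N}]$ with $\mathcal M=\ZZ[\bPi_{\{0,1\}}]$.

The group $\pi_1(X_{\{0,1\}},t_1)$ acts on $\mathcal M$ from the right. It is freely generated by $T$ and by the positive circle $|t|=t_1$, which we also denote by $\ell$. Let $\mathbf 1\in\mathcal M$ be the straight path, and put $\xi_n=(T-1)\ell^n$ for $n\in\ZZ$. We have $\mathbf1\ell=\mathbf1$, $T=1+\xi_0$ and $T^{-1}=1-T^{-1}\xi_0$. Hence $\mathcal M$ is generated from $\mathbf 1$ by the operators $T^{\pm1}$ and $\xi_n$ $(n\neq0)$.

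\begin{thm}\label{thm:roots}
The map $\Delta_N:\mathcal M\to\mathcal M\otimes\mathcal M$ does not depend on $N$. It is determined by $\Delta_N(\mathbf1)=\mathbf1\otimes\mathbf1$ and the following rules for $m\in\mathcal M$:
\begin{align*}
\Delta_N(mT^{\pm1})&=\Delta_N(m)\,(T\otimes T)^{\pm1},\\
\Delta_N(m\xi_n)&=\Delta_N(m)\Bigl(\xi_n\otimes1+1\otimes\xi_n-\sum_{0<k<n}\xi_k\otimes\xi_{n-k}\Bigr)\qquad(n>0),\\
\Delta_N(m\xi_n)&=\Delta_N(m)\Bigl(\xi_n\otimes T+T\otimes\xi_n+\sum_{n<k<0}\xi_k\otimes\xi_{n-k}\Bigr)\qquad(n<0).
\end{align*}
\end{thm}
\begin{proof}
Let $\gamma$ be a path in $X_{\{0,1\}}$ with $L_\gamma(e_0)=0$, and let $x$ be a family (\ref{eq:family}) for it, with $t_1$ close to $1$. After reparametrization, $\tilde x(\tau,\theta)=x(\tau,N\theta)^{1/N}$ is such a family for the path $\gamma^{1/N}$ in $X_{S_N}$. It satisfies $\tilde x(\tau,\theta+2\pi/N)=e^{2\pi i/N}\tilde x(\tau,\theta)$. So, among the $N$ parameters lying over a crossing $p$ of $x$, exactly one gives a point of $(t_1^{1/N},1)$. Every crossing of $\tilde x$ arises in this way. It has the sign $\epsilon_p$, and the $N$-th powers of its two paths are $\alpha_p$ and $\beta_p$ modulo $\ell$. This proves $\Delta_N=\Delta_1$.

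Now let $N=1$. For the straight path we may use the circles $|x|=\sqrt\tau$, which give $\mathbf1\otimes\mathbf1$. For a general $\gamma$, put $C$ in the position used in the proof of Theorem \ref{thm:path}. When $t$ turns once around $1$, we rotate the middle part of each chord with it. At the midpoint both $x$ and $t/x$ turn once around $1$, which gives the first rule.

Let $a$ and $b$ be the positive loops around $x=1$ and $x=t_1$, joined along $J$ to its midpoint. The circle $\partial D_1$ is $ab$ when based at the lower end of the chord, and $ba$ when based at the upper end. Thus the rotation inserts $aba^{-1}b^{-1}$ into each upward passage, and its inverse into each downward passage. Let $\sigma$ be the part of $J$ running from a small positive circle $c_t$ around $t_1$ to a small positive circle $c_1$ around $1$, the circles being based at the ends of $\sigma$. In the covering of Section \ref{sub:def}, the commutator is the cycle
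\[
P=\bigl((1-T)\otimes(1-T)\bigr)\sigma+\bigl(1\otimes(1-T)\bigr)c_1-\bigl((1-T)\otimes1\bigr)c_t,
\]
where the coefficients record the branches of $(x,t/x)$. So the cycles for $\gamma T$ and $\gamma$ differ by $\sum_p\epsilon_p(\alpha_p\otimes\beta_p)P$. To find $\Delta_1(\gamma\xi_n)$, we transport $P$ along $\ell^n$ and intersect it with $J$.

The segment $\sigma$ becomes the spiral $x=\exp(s(\log t_1+2\pi in))$, with $s$ decreasing in $(0,1)$. It meets $J$ at $s=k/n$ for the integers $k$ strictly between $0$ and $n$, with sign $-\sgn(n)$. At this point $x$ and $t/x$ have traced $\ell^k$ and $\ell^{n-k}$. These crossings give the sums over $k$.

The circle $c_1$ crosses $J$ once, downward, and on it $t/x$ has traced $\ell^n$. If $n>0$, its base point has moved above $J$, so the crossing comes at the beginning of the circle and contributes $1\otimes\xi_n$. If $n<0$, the base point has moved below $J$, so the crossing comes at the end and contributes $T\otimes\xi_n$. The circle $c_t$ crosses $J$ upward, and on it $x$ has traced $\ell^n$. Its base point has moved below $J$ for $n>0$ and above $J$ for $n<0$, so it contributes $\xi_n\otimes1$ and $\xi_n\otimes T$ respectively. This proves the last two rules.
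\end{proof}

For example, let $\gamma=\mathbf1T\ell$, which turns around $1$ and then around $0$ before reaching $1$. For $u,v\in\cA^0_{\{0,1\}}$ we get
\[
L_\gamma(u*v)=L_\gamma(u)L(v)+L(u)L_\gamma(v)-L(u)L(v).
\]

\begin{rem}
With the order of composition reversed and $(X_0,X_1)=(\ell,T)$, the rules above are those which define the coproduct $\Delta^{\mathcal W,\mathrm B}$ of \cite{EF}. Thus the case $N=1$ is due to Enriquez and Furusho; we have included its proof to fix the normalization. The new assertion is that the same coproduct is dual to the stuffle product at every level, as predicted in \cite[Problem 1.7]{EY}.
\end{rem}

\section{An application to iterated integrals on $\mathbb{P}^1\setminus\{0,1,\infty,z\}$}\label{sec:application}

In this section we take $A=\{0,1\}$ and $\kappa=0$, so that $AB=B$. The situation of (\ref{eq:HS}) is $B=\{0,1,z\}$, but we allow any $B$.

Call a path $\gamma$ in $X_B$ \emph{generic} if it is a smooth immersion with finitely many self-intersections, all transversal. Here a self-intersection is a pair $q=(\tau,\tau')$ with $\tau<\tau'$ and $\gamma(\tau)=\gamma(\tau')$. Let $n_q$ be the winding number of the loop $\gamma|_{[\tau,\tau']}$ around $0$, and let $\gamma_q$ be $\gamma$ with this loop removed. Put $\sgn(q)=1$ if the later strand crosses the earlier one from right to left, and $\sgn(q)=-1$ otherwise.

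\begin{thm}\label{thm:classification}
Let $\gamma$ be a path in $X_B$.
\begin{enumerate}
\item We have $L_\gamma(u*v)=L_\gamma(u)L_\gamma(v)$ for all $u\in\cA^0_{\{0,1\}}$, $v\in\cA^0_B$ if and only if $\gamma$ is homotopic to a generic path with $n_q=0$ for all $q$.
\item We have $L^*_\gamma(u*v)=L^*_\gamma(u)L^*_\gamma(v)$ for all $u\in\cA^1_{\{0,1\}}$, $v\in\cA^1_B$ if and only if $\gamma$ is homotopic to a path without self-intersection.
\end{enumerate}
\end{thm}

We first compute the defect of the stuffle relation when $u$ has depth one. The case $k=1$ below is Hoffman's relation with correction terms at the crossings; compare \cite{ANR2} and \cite[Theorem 1.11]{Sand}.

\begin{prop}\label{prop:depthone}
Let $\gamma$ be generic, $k\geq1$, $u=e_1e_0^{k-1}$ and $v\in\cA_B^0$. Then, with $0^0=1$,
\[
L_\gamma(u*v)-L_\gamma(u)L_\gamma(v)=\frac{(2\pi i)^k}{(k-1)!}\sum_q\sgn(q)\,n_q^{k-1}\bigl(L_{\gamma_q}(v)-L_\gamma(v)\bigr).
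\]
\end{prop}
\begin{proof}
Put $g=f_v=\sum_{n\geq0}g_nt^n$. By (\ref{eq:truncated}), for small $t$,
\[
f_{u*v}-f_uf_v=-\sum_{m\geq1,\ n\geq0}\frac{g_n}{m^k}\bigl(t^{\max(m,n)}-t^{m+n}\bigr).
\]
This is equal to
\[
R(t)=-\int_0^t\frac{\log^{k-1}(t/y)}{(k-1)!}\bigl(g(y)-g(t)\bigr)\,\omega_t(y),
\]
because $\int_0^t\log^{k-1}(t/y)\,y^{m-1}dy=(k-1)!\,t^m/m^k$ and
\[
(y^n-t^n)\,\omega_t(y)=\Bigl(\sum_{m=1}^nt^{n-m}y^{m-1}+\sum_{m>n}y^{m-1}-t^n\sum_{m\geq1}y^{m-1}\Bigr)dy.
\]
For general $t$ on $\gamma$, define $R(t)$ by integrating over the part of $\gamma$ already traversed, with all branches taken along $\gamma$. The integrand is regular at the end point $y=t$. So $R$ is continued analytically except when $t$ crosses an earlier strand.

At a self-intersection $q$, the integrand on the earlier strand has at most a simple pole at $y=t$, with residue
\[
-\frac{(2\pi in_q)^{k-1}}{(k-1)!}\bigl(g_q(t)-g(t)\bigr),
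\]
where $g_q$ is the continuation of $g$ along $\gamma_q$. By Cauchy's formula, $R$ jumps by $2\pi i\sgn(q)$ times this residue. Subtracting the jumps, we find near the end of $\gamma$ that
\[
f_{u*v}-f_uf_v=R+\frac{(2\pi i)^k}{(k-1)!}\sum_q\sgn(q)\,n_q^{k-1}(g_q-g).
\]
By (\ref{eq:rho}) and (\ref{eq:asymp}), the left-hand side tends to $L_\gamma(u*v)-L_\gamma(u)L_\gamma(v)$ as $t\to1$.

It remains to check that $R(t)\to0$. The integral over $\gamma|_{(0,t_1]}$ is $O(1-t)$. As $v$ is admissible, $g'$ is square integrable on $(t_1,1)$, whence $g(y)-g(t)=O((t-y)^{1/2})$ there. So the integral over $(t_1,t)$ is bounded by a constant times
\[
\int_{-\infty}^t\frac{(1-t)\,dy}{(t-y)^{1/2}(1-y)}=\pi(1-t)^{1/2}.\qedhere
\]
\end{proof}

Next we show that, for a suitable representative, these terms cannot cancel. This is in the spirit of Turaev's detection of simple loops by their self-intersections \cite{Tur}.

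\begin{lem}\label{lem:geodesic}
Every class in $\Pi_B$ has a generic representative $\gamma$ with the following properties.
\begin{enumerate}
\item[(a)] No $\gamma_q$ is equivalent to $\gamma$.
\item[(b)] If $\gamma_q$ is equivalent to $\gamma_{q'}$ and $n_q=n_{q'}$, then $\sgn(q)=\sgn(q')$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X_B$ as the quotient of the upper half plane by a Fuchsian group $G$. Equivalence classes of paths correspond to $G$-orbits of pairs of cusps, the first lying over the puncture $0$ and the second over the puncture $1$. Represent the given class by the geodesic between such a pair. Its two ends are embedded rays, and no nontrivial element of $G$ preserves its lift. So it has finitely many self-intersections, all transversal. Near the punctures, replace its ends by embedded arcs which spiral as needed and finish along the real axis. This gives a generic representative $\gamma$ with the same self-intersections.

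Normalize so that the lift $\tilde\gamma$ of the geodesic is the imaginary axis from $\infty$ to $0$, and the stabilizers of $\infty$ and $0$ are generated by $h(s)=s+1$ and $h'(s)=s/(cs+1)$. By Shimizu's lemma \cite{Shi}, in a Fuchsian group containing $h$, every nonzero lower left matrix entry has absolute value at least $1$. Thus $|c|\geq1$.

For $q=(\tau,\tau')$, define $g_q\in G$ by $g_q\tilde\gamma(\tau')=\tilde\gamma(\tau)$. Since $g_q\tilde\gamma$ crosses the imaginary axis, $g_q(\infty)$ and $g_q(0)$ are nonzero real numbers of opposite signs, and $\sgn(q)$ is determined by the sign of $g_q(0)$. The path $\gamma_q$ corresponds to the pair $(\infty,g_q(0))$.

If $\gamma_q$ were equivalent to $\gamma$, then $g_q=h^mh'^j$ for some integers $m,j$. The end points of $g_q\tilde\gamma$ would be $m+1/(jc)$ and $m$, the former being $\infty$ if $j=0$. Since $|c|\geq1$, they would not be real numbers of opposite signs. This proves (a).

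If $\gamma_q$ is equivalent to $\gamma_{q'}$, then $g_{q'}=h^mg_qh'^j$. The winding number around the puncture $0$ is a homomorphism $G\to\ZZ$ which sends $h,h',g_q$ to $\pm1,0,-n_q$. So $n_q=n_{q'}$ forces $m=0$, and then $g_{q'}(0)=g_q(0)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
We begin with necessity, and take $\gamma$ as in Lemma \ref{lem:geodesic}. Assume the relation in (1). Proposition \ref{prop:depthone} for all $k\geq2$ and the nonvanishing of Vandermonde determinants give, for each integer $n\neq0$,
\begin{equation}\label{eq:vanish}
\sum_{q:\ n_q=n}\sgn(q)\,(L_{\gamma_q}-L_\gamma)=0\qquad\text{on }\cA_B^0.
\end{equation}
By Lemmas \ref{lem:indep} and \ref{lem:geodesic}, the sum must be empty. Hence all $n_q$ vanish. The relation in (2) contains that in (1). For $u=e_1$ and admissible $v$ it also gives $L_\gamma(e_1*v)=L_\gamma(e_1)L_\gamma(v)$, since $\rho^2$ kills $e_1$ and $e_1*v$. By Proposition \ref{prop:depthone} with $k=1$, (\ref{eq:vanish}) then holds for $n=0$ too. So $\gamma$ has no self-intersection.

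For sufficiency, let $\gamma$ be generic. We apply Theorem \ref{thm:path} in the coordinate $y=t/x$. In this coordinate $\Sigma_t=X_B\setminus\{t\}$, the segment $J$ is again $(t_1,1)$, and the loop at time $\tau_0$ is the circle $|y|=\sqrt{\tau_0}$. Take $\tau_0$ so small that $\gamma$ meets the disc $|y|\leq2\sqrt{\tau_0}$ only in its initial segment. Let $\Lambda$ be the closure of $\gamma([\tau_0,1))$. We transport the circle by an isotopy of $X_B$ which pushes the point $\tau_0$ along $\gamma$ and is supported in a thin neighborhood of $\Lambda$.

Suppose that $\gamma$ has no self-intersection. Then we may take $C$ to be the boundary of the union of the initial disc and a thin neighborhood of $\gamma([\tau_0,t_1])$. It crosses $J$ once, so $L^*_\gamma(u*v)=\epsilon L^*_\alpha(u)L^*_\beta(v)$. Substituting $u=1$, $v=1$ or both, we see that the right-hand side is $L^*_\gamma(u)L^*_\gamma(v)$.

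Suppose only that all $n_q$ vanish. Then $\log y$ has a continuous branch on the finite connected graph $\Lambda$, so $0$ lies in the unbounded component of $\CC\setminus\Lambda$. Let $\Omega$ be a thin neighborhood of the union of $\Lambda$ and the bounded components. It is a topological disc in $\CC^\times$ which contains $J$ and meets the initial circle in one arc around $\sqrt{\tau_0}$. We may assume that the isotopy is supported in $\Omega$, so that every crossing with $J$ comes from this arc.

Consequently each $\alpha_p$ consists of a common initial part, followed by the image under $(t,y)\mapsto t/y$ of a curve in
\[
\{(t,y)\in\Omega^2\mid t\neq y\}.
\]
This curve starts at $(\tau_0,\sqrt{\tau_0})$, and ends with $t=t_1$ and with $y$ decreasing to $t_1$ along $J$. The fundamental group of this space is generated by a small turn of $y$ around $t$, whose image is a small turn around $1$. Hence all $\alpha_p$ are equivalent to one path $\alpha$, and
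\[
L_\gamma(u*v)=L_\alpha(u)\sum_p\epsilon_pL_{\beta_p}(v)
\]
for admissible $u,v$. The substitution $u=1$ identifies the sum with $L_\gamma(v)$, and then $v=1$ gives $L_\alpha(u)=L_\gamma(u)$.
\end{proof}

\begin{rem}
The two conditions in Theorem \ref{thm:classification} are different. Let $\operatorname{Im}z>0$, and let $\gamma$ be the straight path with one positive curl around $z$ inserted. Then the stuffle relation holds for all $u\in\cA^0_{\{0,1\}}$ and $v\in\cA^0_{\{0,1,z\}}$, while $L_\gamma(e_1*e_z)-L_\gamma(e_1)L_\gamma(e_z)=(2\pi i)^2$.

For general $A$ and $B$, Theorem \ref{thm:path} shows that the regularized relation holds along $\gamma$ exactly when $\Delta_{A,B}(\gamma)=\gamma\otimes\gamma$. This is a finite condition, but we have not found a geometric description of it in that generality.
\end{rem}

\end{document}
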